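\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{rul}{Rule}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tot}{\operatorname{tot}}
\newcommand{\dall}{d_{\mathrm{all}}}
\newcommand{\dreg}{d_{\mathrm{reg}}}
\newcommand{\dqc}{d_{\mathrm{QC}}}

\title{A tiling approach for nonregular designs and its application to the
maximum resolution of $(1/2)^k$th-fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Bierbrauer--Friedman bound, a two-level design with $n$ factors and
$2^{n-k}$ runs has a word of length at most $2^{k-1}n/(2^k-1)$. This paper
shows that the bound is attained up to an absolute constant, independent of
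$k$, for every $n\ge k^{O(1)}2^k$. This determines the maximum generalized
resolution among all designs of any fraction $(1/2)^k$ up to a constant.
Regular designs fall short of the maximum by about $k/4$ for almost all $n$,
and by $k/2+O(1)$ in the worst case. Quaternary code designs also fall short
by an unbounded amount. The new designs come from tilings of elementary
abelian groups, and they beat the Griesmer bound already among
$(1/64)$th-fractions. In addition, it is shown that a regular design may need
more runs than a nonregular design of the same strength by a factor of order
$\log n$.
\end{abstract}

\section{Introduction}\label{sec1}

An experimenter who can afford only a fraction of a two-level factorial wants
the aliasing confined to interactions of the highest possible order. For
regular designs this is measured by the resolution. Deng and Tang (1999)
extended the measure to nonregular designs. The integer part of their
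generalized resolution is the length of a shortest word, which is one more
than the strength of the design as an orthogonal array. Nonregular designs
form a far larger class than regular ones, and it is natural to ask how much
this freedom is worth. Xu, Phoa and Wong (2009) survey the subject.

For a fixed fraction and a growing number of factors, the question has been
studied mainly through quaternary code (QC) designs, introduced by Xu and
Wong (2007). Phoa and Xu (2009) found the optimal quarter-fraction QC designs
and asked whether they have maximum resolution among all designs. Zhang et
al.\ (2011) and Phoa, Mukerjee and Xu (2012) treated $(1/8)$th- and
$(1/16)$th-fractions. Phoa (2012) gave wordlength equations for general
$(1/4)^p$th-fractions and a periodic family of $(1/64)$th-fractions. These
papers search within one class of designs. They leave open what the best
design of a given fraction can achieve.

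The same question is known in cryptography as the bit extraction problem, or
the problem of resilient functions [Chor et al.\ (1985), Bennett, Brassard
and Robert (1988)]. Friedman (1992) and Bierbrauer (1995) proved an upper
bound valid for all designs; see also Bierbrauer, Gopalakrishnan and Stinson
(1996). Regular designs obey the stronger bound of Griesmer (1960), and they
attain it when there are enough factors [Solomon and Stiffler (1965)]. For
$(1/2)^k$th-fractions the two bounds on the resolution differ by up to about
$k/2$. Nonregular arrays that beat regular ones are known. Stinson and Massey
(1995) obtained some from the Kerdock and Preparata codes, with a fraction
that shrinks as factors are added. Fon-Der-Flaass (2007) found an
$OA(1536,13,2,7)$; see Krotov (2020). We know of no earlier design that
violates the Griesmer bound. Nonlinear \emph{codes} that violate it do exist
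[Levenshtein (1961), Guerrini, Meneghetti and Sala (2016)], but a nonlinear
code has no dual, and so these codes do not give such designs.

This paper closes the gap up to an absolute constant, and it is the
Bierbrauer--Friedman bound that turns out to be right. The construction
follows Solomon and Stiffler in subtracting one object for each binary digit
of a certain integer. Their objects are subgroups, and each costs one factor.
Ours are signed functions, attached to a tile that is not a subgroup, and any
number of them can share the cost of a single factor. The basic tile is the
familiar one from the Hamming code. Tao (2004) used sets of the same kind
against Fuglede's conjecture. The basic signed function was suggested by the
three-dimensional cube tiling in Lagarias and Shor (1992), although no result
on cube tilings is needed here.

Section~\ref{sec2} recalls the two bounds and introduces tiles.
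Section~\ref{sec3} gives five rules for building designs from tiles.
Section~\ref{sec4} states the main theorem, compares the result with regular
and QC designs, and works out a $(1/64)$th-fraction. Section~\ref{sec5} is a
summary, and all proofs are in Section~\ref{sec6}.

\section{Definitions and notation}\label{sec2}

A design $D$ with $n$ factors and $N$ runs is a list of $N$ vectors
$z\in\F_2^n$, with repetitions allowed. The aliasing index of a nonempty set
$S$ of factors is
\[
\rho(S)=\frac1N\Bigl|\sum_{z\in D}(-1)^{\sum_{j\in S}z_j}\Bigr|,
\]
and $S$ is a word if $\rho(S)>0$. If the shortest word has length $d$, then
$D$ is an orthogonal array of strength $d-1$, and its generalized resolution
is $R=d+1-\max_{|S|=d}\rho(S)$. Hence $d\le R<d+1$. A design is regular if it
is a coset of a subspace of $\F_2^n$. Its words, together with the empty set,
then form a linear code.

Any design with $n$ factors and $2^{n-k}$ runs is called a $2^{n-k}$ design.
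Let $\dall(n,k)$, $\dreg(n,k)$ and $\dqc(n,k)$ be the largest possible length
of a shortest word among all, regular and QC $2^{n-k}$ designs, respectively.
Crossing a design with one more factor keeps $k$ and creates no new word. A
map $\F_2^n\to\F_2^k$ is $(d-1)$-resilient if each of its fibers is a
$2^{n-k}$ design with no word shorter than $d$.

Consider a $2^{n-k}$ design with no word shorter than $d$. The
Bierbrauer--Friedman bound states that
\begin{equation}\label{eq:BF}
n\ge 2d(1-2^{-k}),\qquad\text{that is,}\qquad
d\le d^*:=\frac{2^{k-1}n}{2^k-1}.
\end{equation}
Define integers $t$ and $e$ by
\begin{equation}\label{eq:te}
2d=t2^k-e,\qquad 0\le e<2^k,
\end{equation}
and let $s(e)$ be the number of ones in the binary expansion of $e$. For
$e>0$, \eqref{eq:BF} says exactly that $n\ge 2d-t+1$. For a regular design,
the Griesmer bound states that
\begin{equation}\label{eq:G}
n\ge\sum_{i=0}^{k-1}\lceil d/2^i\rceil=2d-t+s(e).
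\end{equation}
The equality follows from
$\lceil d/2^i\rceil=t2^{k-i-1}-\lfloor e/2^{i+1}\rfloor$ and
$\sum_{i\ge1}\lfloor e/2^i\rfloor=e-s(e)$. So a regular design pays one factor
for every digit 1 of $e$, whereas \eqref{eq:BF} asks for one factor in all.

Let $G$ be a finite elementary abelian 2-group. For $f\colon G\to\Z$ and a
character $\chi$, write $\widehat f(\chi)=\sum_g f(g)\chi(g)$ and
$\tot f=\sum_g f(g)$. Subsets of $G$ are identified with their indicator
functions, and a sum of such subsets in a formula for a function means the
sum of their indicators. A set $C\subseteq G$ is a \emph{tile}, with
\emph{complement} $X$, if every element of $G$ is $x+c$ for exactly one pair
$(x,c)\in X\times C$. The \emph{index} of $C$ is $|G|/|C|=|X|$. Translates of
complements are complements. The \emph{differences} of $C$ are the elements
$c+c'$ with $c,c'\in C$, including 0. A complement that contains 0 contains
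no other difference.

Let $\Sp(C)$ be the set of nontrivial characters with $\widehat C(\chi)\ne0$.
Since $\widehat X\widehat C$ vanishes at all nontrivial characters,
$\widehat X=0$ on $\Sp(C)$ for every complement $X$. Call $f$
\emph{$C$-positive} if $\widehat f(\chi)\ge0$ whenever
$\widehat C(\chi)\ne0$, the trivial character included. A subgroup is
$C$-positive for every $C$. If $f$ is $C$-positive and $f'$ is $C'$-positive,
then $(f\otimes f')(g,g')=f(g)f'(g')$ is $(C\times C')$-positive.

Suppose that $\mu\colon G\to\Z$ has $\mu(g)\ge0$ for all $g\ne0$; the value
$\mu(0)$ may be negative. List each $g\ne0$ exactly $\mu(g)$ times, as
$g_1,\dots,g_n$, and define the design
\[
D(C,\mu)=\{z\in\F_2^n: z_1g_1+\dots+z_ng_n\in C\}.
\]

We use products of the following tiles. Let $\Omega$ be a set of $h=2^j\ge8$
points, one of which is $\omega_0$. Let $H_h$ be the group of subsets of
$\Omega$ of even size under symmetric difference $\triangle$, with each $S$
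identified with $\Omega\setminus S$. Then $|H_h|=2^{h-2}$. Put
\[
P_h=\{\{\omega_0\}\triangle\{\omega\}:\omega\in\Omega\}.
\]
The differences of $P_h$ are 0 and the pairs of points. The characters of
$H_h$ are $\chi_U(S)=(-1)^{|U\cap S|}$ for $U\in H_h$, and
\begin{equation}\label{eq:P}
\widehat{P_h}(\chi_U)=\pm(h-2|U|).
\end{equation}

\begin{example}\label{ex1}
Let $\Omega=\{1,\dots,8\}$ and $\omega_0=1$, and write $12$ for $\{1,2\}$,
and so on. The group $H_8$ consists of 0, the 28 pairs and 35 classes of
4-sets. The set $P_8=\{0,12,13,\dots,18\}$ generates $H_8$. By \eqref{eq:P},
$\Sp(P_8)$ consists of the 28 characters $\chi_U$ with $|U|=2$. So
$P_8$-positivity places no condition on the 35 characters with $|U|=4$. This
freedom is the source of all the gains below.
\end{example}

\section{Some rules on the structure of designs from tiles}\label{sec3}

The first rule reads off the size and the shortest wordlength of $D(C,\mu)$.

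\begin{rul}\label{ru1}
Let $C$ be a tile of index $2^k$. Suppose that $\mu(g)\ge0$ for $g\ne0$, that
$\tot\mu=2d>0$, and that $\widehat\mu\le0$ on $\Sp(C)$. Then $D(C,\mu)$ has
$n=2d-\mu(0)$ factors, $2^{n-k}$ distinct runs and no word shorter than $d$.
It is a fiber of a $(d-1)$-resilient map $\F_2^n\to\F_2^k$.
\end{rul}

A typical choice is $\mu=\nu-f$, where $\nu$ is a sum of $t$ complements and
$f$ is a $C$-positive function of total $e$. If $\nu\ge f$ away from 0, then
Rule~\ref{ru1} gives $n=2d-\nu(0)+f(0)$. Relative to $2d-t$, each unit of
$f(0)$ costs one factor, and so does each complement that misses 0.

\begin{example}\label{ex2}
Take $G=\F_2^k$ and $C=\{0\}$, whose only complement is $G$. Let $f$ be a sum
of subgroups, one of order $2^i$ for each digit 1 of $e$ in position $i$. If
$t\ge k$, then $\mu=tG-f$ is nonnegative, and $D(C,\mu)$ is a regular design
with $n=2d-t+s(e)$. This is the construction of Solomon and Stiffler (1965),
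and it attains \eqref{eq:G}.
\end{example}

For other tiles there are many complements. The next two rules supply
complements that contain prescribed elements.

\begin{rul}\label{ru2}
Let $X$ be a complement of $C_1\subseteq G_1$, and for each $x\in X$ let
$Y_x$ be a complement of $C_2\subseteq G_2$. Then
$\bigcup_{x\in X}\{x\}\times Y_x$ is a complement of $C_1\times C_2$. In
particular, if $X$ contains $0$ and $g_1\ne0$, then for any $g_2\in G_2$ some
complement of $C_1\times C_2$ contains both $0$ and $(g_1,g_2)$.
\end{rul}

\begin{rul}\label{ru3}
For $h=2^j\ge8$, the set $P_h$ is a tile of index $2^{h-2-j}$, and the
following hold:
\begin{enumerate}
\item[(a)] Every element of $H_h$ that is not a difference lies in a subgroup
that is a complement of $P_h$.
\item[(b)] For every perfect matching $M$ of $\Omega$, there are a subgroup
complement $T$ and a coset $T'$ of $T$ such that the differences in $T'$ are
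exactly the pairs of $M$.
\end{enumerate}
\end{rul}

So positive values of $f$ on nondifferences can be covered at no cost when
$t$ is large, and a whole matching of differences can be covered for one
factor. Rule~\ref{ru4} gives a function that uses only part of a matching.

\begin{rul}\label{ru4}
Let $h=8$ and $M=\{12,34,56,78\}$, and let $T$ and $T'$ be as in
Rule~\ref{ru3}(b).
\begin{enumerate}
\item[(a)] For every $J\subseteq M$ with $|J|=1$, $2$ or $4$, there is a set
$K_J\subseteq H_8$, with $12$, $8$ or $8$ elements, respectively, such that
$\widehat{K_J}(\chi_U)=-8$ for $U\in J$ and $\widehat{K_J}=0$ on the rest of
$\Sp(P_8)$. The set $K_M$ does not contain $0$. The differences in
$K_{\{78\}}$ are exactly $0$ and $78$.
\item[(b)] The function $\theta=T+T'-K_{\{78\}}$ takes values in
$\{-1,0,1\}$, has total $4$ and is $P_8$-positive. On the differences, it is
the indicator of $\{12,34,56\}$.
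\end{enumerate}
\end{rul}

The total of $\theta$ is a power of 2, like the order of a subgroup, but
$\theta$ vanishes at 0 and occupies only three quarters of a matching. Its
tensor cube occupies $27/64$ of a matching. That is less than one half, so
two copies fit side by side.

\begin{rul}\label{ru5}
Let $h=512$. There are $P_h$-positive functions
$\theta_0,\theta_1\colon H_h\to\{-1,0,1\}$, each of total $2^{498}$, and
disjoint subsets $M_0,M_1$ of one perfect matching of $\Omega$, such that on
the differences $\theta_a$ is the indicator of $M_a$, for $a=0,1$.
\end{rul}

Tensor products of $\theta_0$ and $\theta_1$ along the words of a prefix code
occupy disjoint sets of differences, and one complement can be made to
contain all of these sets. This is how many digits of $e$ come to share one
factor.

\section{Maximum resolution of $(1/2)^k$th-fractions}\label{sec4}

The main result shows that only a bounded number of the digits of $e$ have to
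be paid for.

\begin{theorem}\label{th1}
Let $k\ge1$ and $d\ge k^{1021}2^k$, and let $t$ and $e$ be given by
\eqref{eq:te}. Let $b$ be the number of positions $i$ at which $e$ has the
binary digit $1$ and $\min(i,k-i)<2^{14}$. Then for every
\[
n\ge 2d-t+1+b,
\]
there is a $2^{n-k}$ design with distinct runs and no word shorter than $d$.
It is a fiber of a $(d-1)$-resilient map $\F_2^n\to\F_2^k$. In particular,
such a design exists for every $n\ge 2d(1-2^{-k})+2^{15}$.
\end{theorem}

If $b=0$ and $e>0$, the theorem meets \eqref{eq:BF}, and the least possible
number of factors is exactly $2d-t+1$. The proportion of such $d$ stays
bounded away from zero as $k$ grows. In general we have the following, where
$n_k=k^{1021}2^{k+2}$.

\begin{corollary}\label{co1}
For all $k\ge2$ and $n\ge n_k$,
\[
\frac{2^{k-1}n}{2^k-1}-2^{15}<\dall(n,k)\le\frac{2^{k-1}n}{2^k-1}.
\]
Hence the maximum generalized resolution of a $2^{n-k}$ design, and the
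maximum resiliency of a map $\F_2^n\to\F_2^k$, both equal
$2^{k-1}n/(2^k-1)+O(1)$ with an absolute constant.
\end{corollary}

We can now measure what is lost by staying within the regular or the QC
class. Say that a statement holds for \emph{almost all} $n$ if, as
$k\to\infty$, it has $o(2^k)$ exceptions among any $2^k$ consecutive integers
$n\ge n_k$, uniformly in the choice of these integers.

\begin{theorem}\label{th2}
The following hold:
\begin{enumerate}
\item[(a)] $\max_{n\ge n_k}\{\dall(n,k)-\dreg(n,k)\}=k/2+O(1)$.
\item[(b)] For each $\varepsilon>0$,
$|\dall(n,k)-\dreg(n,k)-k/4|\le\varepsilon k$ for almost all $n$.
\item[(c)] For $k=2p$, $\dall(n,k)-\dqc(n,k)\ge(\log k)^{1/5}$ for almost all
even $n$.
\end{enumerate}
\end{theorem}

Thus, for large $k$ and almost every number of factors, a maximum resolution
design is neither regular nor a QC design. The constants in Theorem~\ref{th1}
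are large, but the advantage over regular designs appears early.
Rule~\ref{ru4} alone lets four digits share three factors, which is enough
for $k=6$.

\begin{theorem}\label{th3}
For every integer $m\ge2$, there is a $(1/64)$th-fraction design with $63m+6$
factors and no word shorter than $32m+2$. Every regular design of the same
size has resolution at most $32m+1$.
\end{theorem}

\begin{example}\label{ex3}
Take $m=2$, $G=H_8\times\F_2^3$ and $C=P_8\times\{0\}$. Write the vectors of
$\F_2^3$ as binary strings $w$. The 132 elements $g_j=(S,w)$ are obtained by
letting $S$ run through the following multisets:
\[
\begin{array}{l|l|c}
w & S & \text{number for each } w\\ \hline
000 & K_M & 8\\
100 & K_{\{34,78\}}+T & 16\\
010,\ 001,\ 011 & K_{\{56,78\}}+T & 16\\
110,\ 101,\ 111 & K_{\{78\}}+T & 20
\end{array}
\]
The formulas in Sections~\ref{pf1} and~\ref{pf3} give all the words of this
$2^{132-6}$ design. There are seven complete words: three of length 68, three
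of length 72 and one of length 76. There are 224 partial words, each with
aliasing index $1/2$. Of these, 209 have length 66, and 8, 4, 2 and 1 have
lengths 70, 74, 82 and 98, respectively. So the design is an
$OA(2^{126},132,2,65)$ with generalized resolution $66.5$. A regular
$(1/64)$th-fraction of resolution 66 needs at least
$66+33+17+9+5+3=133$ factors.
\end{example}

The last theorem fixes the strength and compares run sizes. It shows that the
saving from nonregular designs is not bounded by any constant factor.

\begin{theorem}\label{th4}
For an integer $q\ge1$, let $k=11q$, $2d=3\cdot2^{11q}-2^{4q+2}+4$ and
$n=2d+3q-3$. There is a $2^{n-k}$ design with no word shorter than $d$. Every
regular design with $n$ factors and no word shorter than $d$ has at least
$1+q/3>(\log_2n)/33$ times as many runs.
\end{theorem}

\section{Summary}\label{sec5}

Section~\ref{sec3} replaces the defining subgroup of a regular design by a
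tile, and the subgroups of Solomon and Stiffler by signed functions that
share their cost. Section~\ref{sec4} uses these to determine the maximum
resolution of all $(1/2)^k$th-fractions with enough factors, up to an absolute
constant. The largest possible advantage of nonregular over regular designs
is then $k/2+O(1)$, and the typical advantage is about $k/4$.

Several questions remain. We have not found the exact value of $\dall(n,k)$
for every large $n$, nor the best fractional part of the generalized
resolution, so the quarter-fraction question of Phoa and Xu (2009) is not
settled here. The constant $2^{15}$ and the exponent 1021 have not been
optimized. The bound in Theorem~\ref{th2}(c) is unlikely to be sharp, and we
do not know whether a QC design can violate \eqref{eq:G}. Finally, even the
design in Example~\ref{ex3} is far too large to run, and it would be useful
to know the smallest design that violates \eqref{eq:G}.

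\section{Proofs}\label{sec6}

\subsection{Proof of Rules \ref{ru1} and \ref{ru2}}\label{pf1}

The number of factors is $n=\tot\mu-\mu(0)$. For a character $\chi$, let
$S_\chi=\{j:\chi(g_j)=-1\}$. Then
\[
2|S_\chi|=\sum_g\mu(g)(1-\chi(g))=2d-\widehat\mu(\chi),
\]
so $|S_\chi|\ge d>0$ for $\chi\in\Sp(C)$. By Fourier inversion on $G$, the
indicator function of $D(C,\mu)$ is
\[
2^{-k}+\frac1{|G|}\sum_{\chi\in\Sp(C)}\widehat C(\chi)
(-1)^{\sum_{j\in S_\chi}z_j}.
\]
Its mean is $2^{-k}$, and every word is one of the sets $S_\chi$ with
$\chi\in\Sp(C)$. If the $g_j$ generate $G$, these sets are distinct and
$\rho(S_\chi)=|\widehat C(\chi)|/|C|$. For a complement $X$, the $2^k$
translates of $C$ by the elements of $X$ partition $G$, and each has the same
set $\Sp$ as $C$. Their designs therefore partition $\F_2^n$ into the fibers
of a $(d-1)$-resilient map. This proves Rule~\ref{ru1}.

For Rule~\ref{ru2}, the first coordinate of an element of $G_1\times G_2$ is
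uniquely $x+c_1$ with $x\in X$ and $c_1\in C_1$. The second is then uniquely
$y+c_2$ with $y\in Y_x$ and $c_2\in C_2$. For the last assertion, translate a
complement of $C_2$ to get $0\in Y_0$ and $g_2\in Y_{g_1}$. \qed

\subsection{Proof of Rule \ref{ru3}}

For a bijection $\lambda\colon\Omega\to\F_2^j$, put
$\Lambda(S)=\sum_{\omega\in S}\lambda(\omega)$. The vectors of $\F_2^j$ sum to
zero, so $\Lambda$ is a homomorphism $H_h\to\F_2^j$. It maps $P_h$ bijectively
onto $\F_2^j$. Hence every fiber of $\Lambda$ is a complement, of size
$2^{h-2-j}$.

(a) A nondifference is represented by a set $S$ with $4\le|S|\le h/2$. Choose
$|S|-2$ distinct vectors of $\F_2^j$ with a nonzero sum $u$. This is possible,
since a zero sum can be changed by exchanging one vector. Of the $h/2$
disjoint pairs $\{x,x+u\}$, at most $|S|-2<h/2$ contain a chosen vector.
Adding one of the others gives $|S|$ distinct vectors with sum zero. Let
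$\lambda$ map $S$ onto them. Then $S\in\ker\Lambda$.

(b) Fix $u\ne0$, and let $\lambda$ map the pairs of $M$ onto the pairs
$\{x,x+u\}$. Take $T=\ker\Lambda$ and $T'=\Lambda^{-1}(u)$. \qed

\subsection{Proof of Rule \ref{ru4}}

(a) By permuting the points, it suffices to treat one $J$ of each size. The
ten triples
\[
123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246
\]
form a balanced incomplete block design on $\{1,\dots,6\}$. Each point lies
in five triples and each pair in two. Let $K=K_{\{78\}}$ consist of 0, the
pair 78 and the ten sets $B\cup\{7\}$, where $B$ is one of the triples. These
are twelve distinct elements of $H_8$, and only the first two are
differences. In the sums below, the first two terms come from 0 and 78.
\begin{itemize}
\item If $U\subseteq\{1,\dots,6\}$ is a pair, then six triples meet $U$ in
exactly one point, so $\widehat K(\chi_U)=1+1+(4-6)=0$.
\item If $U=\{x,7\}$ or $\{x,8\}$ with $x\le6$, then
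$\widehat K(\chi_U)=1-1+(5-5)=0$.
\item If $U=78$, then $\widehat K(\chi_U)=1+1-10=-8$.
\end{itemize}

For the other two cases, let
\begin{align*}
K_{\{12,34\}}&=\{S:\chi_{12}(S)=\chi_{34}(S)=-1,\ \chi_{1357}(S)=1\},\\
K_M&=\{S:\chi_{12}(S)=\chi_{34}(S)=\chi_{56}(S)=-1\}.
\end{align*}
Each is a coset of a subgroup of order 8. Its transform vanishes outside the
group generated by the three defining characters. On that group the transform
is 8 times the constant value of the character on the coset. In the first
case the nontrivial characters of the group are indexed by 12, 34, 1234,
1357, 2357, 1457 and 2457. In the second they are indexed by 12, 34, 56,
1234, 1256, 3456 and $123456=78$, and $\chi_{78}=-1$ on $K_M$. Only pairs
index members of $\Sp(P_8)$, so the transforms are as stated. Clearly
$0\notin K_M$.

(b) The sets $T$ and $T'$ are disjoint, so $|\theta|\le1$, and
$\tot\theta=8+8-12=4$. On $\Sp(P_8)$ we have
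$\widehat\theta=-\widehat K\ge0$. The differences in $T\cup T'$ are 0, 12, 34,
56 and 78, and subtracting $K$ removes 0 and 78. \qed

\subsection{Proof of Rule \ref{ru5}}

Take $\Omega=\{1,\dots,8\}^3$ and $\omega_0=(1,1,1)$. Define a homomorphism
$\pi\colon H_{512}\to H_8^3$ as follows. The $i$th component of $\pi(S)$ is
the set of symbols that occur an odd number of times as the $i$th coordinate
of a point of $S$. This is well defined, because $|S|$ is even and each
symbol occurs 64 times in each coordinate of $\Omega$. We have
\begin{equation}\label{eq:pi}
\pi(\{\omega\}\triangle\{\omega'\})
=\bigl(\{\omega_i\}\triangle\{\omega_i'\}\bigr)_{i=1,2,3}.
\end{equation}
So $\pi$ maps $P_{512}$ bijectively onto $P_8^3$. Since $P_8$ contains 0 and
generates $H_8$, the map $\pi$ is onto, and $|\ker\pi|=2^{510-18}=2^{492}$.

Put $\theta_0=(\theta\otimes\theta\otimes\theta)\circ\pi$. Its total is
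$4^3\cdot2^{492}=2^{498}$. Its transform vanishes except at characters of the
form $\chi=(\psi_1,\psi_2,\psi_3)\circ\pi$, and at these
\[
\widehat{\theta_0}(\chi)=2^{492}\prod_{i=1}^3\widehat\theta(\psi_i),\qquad
\widehat{P_{512}}(\chi)=\prod_{i=1}^3\widehat{P_8}(\psi_i).
\]
If the second product is nonzero, every factor of the first is nonnegative by
Rule~\ref{ru4}(b). Hence $\theta_0$ is $P_{512}$-positive.

By \eqref{eq:pi} and Rule~\ref{ru4}(b),
$\theta_0(\{\omega\}\triangle\{\omega'\})$ equals 1 if
$\{\omega_i,\omega_i'\}\in\{12,34,56\}$ for all three $i$, and it equals 0
otherwise. The pairs with value 1 form a matching $M_0$ that covers the 216
points of $\{1,\dots,6\}^3$. Since $2\cdot216\le512$, some permutation of
$\Omega$ moves these points to a disjoint set. Let $\theta_1$ and $M_1$ be the
images of $\theta_0$ and $M_0$ under it. A permutation preserves the set of
differences and, by \eqref{eq:P}, the set $\Sp(P_{512})$. So $\theta_1$ has
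the required properties. Finally, $M_0\cup M_1$ is a matching, and it extends
to a perfect matching of $\Omega$. \qed

\subsection{Proof of Theorem \ref{th1} and Corollary \ref{co1}}

Write $H=H_{512}$ and $P=P_{512}$, so that $|H|=2^{510}$ and $P$ has index
$2^{501}$. By Rules~\ref{ru3}(b) and~\ref{ru5}, $P$ has a subgroup complement
$T$ and a complement $T'\supseteq M_0\cup M_1$.

\emph{Step 1: a prefix code.} For $0\le i<k$ put $m_i=\min(i,k-i)$, and let
$I=\{i:m_i\ge2^{14}\}$. Put $\ell_i=\lceil2\log_2m_i\rceil$ for $i\in I$, and
$\ell_i=0$ otherwise. Then
\[
\sum_{i\in I}2^{-\ell_i}\le2\sum_{m\ge2^{14}}m^{-2}<1.
\]
By Kraft's inequality, there are binary strings $u^i$ of length $\ell_i$, for
$i\in I$, none of which is a prefix of another. Also
$498(2\log_2m+1)\le m$ for all $m\ge2^{14}$, so
\begin{equation}\label{eq:len}
498\,\ell_i\le\min(i,k-i)\qquad\text{for all } i.
\end{equation}
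Let $r=\max_i\ell_i$. Then $501r<k$ by \eqref{eq:len}, and $2^r\le k^2$. Put
\[
V=\F_2^{k-501r},\qquad G=H^r\times V,\qquad C=P^r\times\{0\}.
\]
The set $C$ is a tile of index $2^k$, with complement $T^r\times V$. Its
differences are the elements $(y_1,\dots,y_r,0)$ in which every $y_j$ is a
difference of $P$.

\emph{Step 2: the function to be subtracted.} Let $E$ be the set of positions
at which $e$ has the digit 1. For $i\in E$, write $\ell=\ell_i$ and $u=u^i$.
The group $T^{r-\ell}\times V$ has order $2^{k-501\ell}$, and
$0\le i-498\ell\le k-501\ell$ by \eqref{eq:len}. So it has a subgroup $B_i$ of
order $2^{i-498\ell}$. Define
\[
f_i=\theta_{u_1}\otimes\dots\otimes\theta_{u_\ell}\otimes B_i,\qquad
f=\sum_{i\in E}f_i,
\]
where $f_i=B_i$ if $i\notin I$. Each $f_i$ is $C$-positive, has total $2^i$
and satisfies $|f_i|\le1$. Hence $f$ is $C$-positive, $\tot f=e$, and $f\le k$
everywhere.

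The only difference of $P$ in $T$ is 0. So for $i\in E\setminus I$, the
restriction of $f_i$ to the differences of $C$ is the indicator of $\{0\}$.
For $i\in E\cap I$, it is the indicator of
\[
Q(u^i),\qquad\text{where }Q(u)=M_{u_1}\times\dots\times M_{u_\ell}\times\{0\}
\]
and the last 0 stands for all the remaining coordinates. These sets do not
contain 0. They are pairwise disjoint, because two of the strings differ in a
position that both have, and $M_0\cap M_1=\emptyset$. Therefore $f(0)=b$, and
on the nonzero differences $f$ is the indicator of
$\bigcup_{i\in E\cap I}Q(u^i)$.

\emph{Step 3: one complement covers these differences.} We claim that for any
prefix-free set $\mathcal U$ of strings of length at most $r$, some complement
of $P^r\times\{0\}$ contains $Q(u)$ for all $u\in\mathcal U$. Here $V$ is
fixed, and the empty string has $Q=\{0\}$. Use induction on $r$. If
$\mathcal U$ is empty or consists of the empty string, take $T^r\times V$.
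Otherwise every string in $\mathcal U$ is nonempty. Apply Rule~\ref{ru2} with
$T'$ in the first coordinate. For $x\in M_a$, let $Y_x$ be the complement
given by induction for the prefix-free set $\{v:av\in\mathcal U\}$. For the
other $x\in T'$, let $Y_x$ be any complement. This proves the claim. Let $X$
be the complement obtained for $\mathcal U=\{u^i:i\in I\}$.

\emph{Step 4: complements through $0$ cover all nondifferences.} For
$y\in H^r$, let $T^r_y$ be the translate of $T^r$ by $y$. By Rule~\ref{ru2},
applied with the factor $V$ first,
\[
(T^r\times\{0\})\cup\bigl(T^r_y\times(V\setminus\{0\})\bigr)
\]
is a complement of $C$. It contains 0 and every $(y,w)$ with $w\ne0$. If
$(y,0)$ is not a difference, then some coordinate of $y$ is not a difference
of $P$. Rules~\ref{ru3}(a) and~\ref{ru2} then give a complement that contains
0 and $(y,0)$. Since $(0,0)$ is a difference, we obtain a family of at most
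$2|H|^r-1\le2k^{1020}-1$ complements, each containing 0, that covers all
nondifferences.

\emph{Step 5: the design.} By hypothesis $t\ge2d/2^k\ge2k^{1021}$, so
$t-1\ge k(2k^{1020}-1)$. Let $\nu$ be the sum of $X$ and of $t-1$ complements
containing 0, in which each member of the family of Step 4 occurs at least
$k$ times. Put $\mu=\nu-f$. Then $\tot\mu=t2^k-e=2d$, and
$\widehat\mu=-\widehat f\le0$ on $\Sp(C)$. On nondifferences,
$\nu\ge k\ge f$. On nonzero differences, $\nu\ge X\ge f$ by Steps 2 and 3.
Finally, $\mu(0)\ge t-1-b$. Rule~\ref{ru1} gives the required design and
resilient map with at most $2d-t+1+b$ factors, and crossing with further
factors gives every larger $n$. As $b\le2^{15}-1$ and $t\ge2d/2^k$, the last
assertion of Theorem~\ref{th1} follows.

For Corollary~\ref{co1}, the upper bound is \eqref{eq:BF}. For the lower
bound, let $\kappa=2^{k-1}/(2^k-1)\in(1/2,2/3]$ and
$d=\lfloor\kappa(n-2^{15})\rfloor$. Then $d\ge n/4\ge k^{1021}2^k$ and
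$n\ge2d(1-2^{-k})+2^{15}$, so Theorem~\ref{th1} applies. Moreover,
$d>d^*-\frac23\cdot2^{15}-1>d^*-2^{15}$. \qed

\subsection{Proof of Theorem \ref{th2}}

We may assume $k\ge3$. By Corollary~\ref{co1}, $\dall=d^*+O(1)$, so we
compare with $d^*=\kappa n$. Call $[d^*-k,d^*]$ the window of $n$. For an
integer $d$ in the window we have $t\ge k$. By \eqref{eq:G} and
Example~\ref{ex2}, $\dreg\ge d$ holds exactly when $n\ge2d-t+s(e)$, which is
equivalent to $d^*-d\ge\kappa(s(e)-e2^{-k})$. Since $\kappa>1/2$ and
$(\kappa-1/2)k\le1/2$, it follows that
\begin{equation}\label{eq:reg}
d^*-d\ge\frac{s(e)+1}2\ \Longrightarrow\ \dreg\ge d\ \Longrightarrow\
d^*-d\ge\frac{s(e)-1}2.
\end{equation}

(a) As $s(e)\le k$, \eqref{eq:reg} gives $d^*-\dreg<(k+3)/2$. In particular,
$\dreg$ lies in the window. Now let $n=m(2^k-1)+k-1$. For $d=m2^{k-1}+1$ we
have $t=m+1$ and $e=2^k-2$, so \eqref{eq:G} requires $n+1$ factors. Hence
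$\dreg\le m2^{k-1}\le d^*-(k-1)/2$.

(b) The number $e$ is twice the residue of $-d$ modulo $2^{k-1}$. As $n$ runs
through $2^k$ consecutive integers, the union of the windows contains each
residue at most twice, and each integer lies in at most $2k+1$ windows.
Therefore:
\begin{quote}
($*$) given any set of $o(2^k/k)$ values of $e$, for almost all $n$ no integer
$d$ in the window of $n$ has its $e$ in that set.
\end{quote}
By Hoeffding's inequality, the values with $|s(e)-k/2|>\varepsilon k$ form
such a set. If the window avoids it, apply the second implication of
\eqref{eq:reg} to $d=\dreg$. Apply the first to $d=\dreg+1$, unless this
exceeds $d^*$, in which case $d^*-\dreg<1$. We get
$|d^*-\dreg-k/4|\le\varepsilon k/2+2$, which proves (b).

(c) A $2^{n-2p}$ QC design is the Gray image of the code over $\Z_4$ with a
generator matrix $(A,I_{n/2-p})$, where $A$ has $p$ columns. Its shortest
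wordlength $d$ is the minimum Lee weight of the dual code [Hammons et al.\
(1994), Xu and Wong (2007)]. Let $v_1,\dots,v_{n/2}\in\Z_4^p$ be the columns
of the generator matrix $(I_p,-A^{\mathsf T})$ of the dual. The dual codeword
indexed by $x\in\Z_4^p$ has Lee weight
\[
w(x)=\sum_j\bigl\{1-\cos(\pi\,x\cdot v_j/2)\bigr\}.
\]
With $\delta_v$ the indicator of $\{v\}$, define an integer-valued function
on $\Z_4^p$ by
\[
F=t+(n-2d)\delta_0-\sum_j(\delta_{v_j}+\delta_{-v_j}).
\]
Its Fourier transform is $2(w(x)-d)\ge0$ at $x\ne0$, and it is $e\ge0$ at
$x=0$. Its algebra norm $\|F\|_A=4^{-p}\sum_x|\widehat F(x)|$ therefore equals
$F(0)$, and
\[
F(0)\le n-2d+t=2(d^*-d)(1-2^{-k})+e2^{-k}<2(d^*-d)+1.
\]

We use Theorem 1.1 of Sanders (2020). It states that an integer-valued
function on a finite abelian group with algebra norm at most $L\ge1$ is an
integer combination of indicators of cosets of subgroups, with coefficients
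whose absolute values sum to at most $\exp(L^{4+o(1)})$ as $L\to\infty$.
Suppose that $d^*-d\le2(\log k)^{1/5}$, and take $L=4(\log k)^{1/5}+1$. For
large $k$ the coefficient sum is at most $\sqrt k$. Summing $F$ over
$\Z_4^p$ then writes $e$ as a sum of at most $\sqrt k$ terms $\pm2^i$ with
$0\le i\le k$. There are at most $(2k+3)^{\sqrt k}=o(2^k/k)$ such values. By
($*$), $d^*-\dqc>2(\log k)^{1/5}$ for almost all even $n$, and (c) follows.
\qed

\subsection{Proof of Theorem \ref{th3}}\label{pf3}

For $d=32m+2$ and $k=6$, we have $t=m+1\ge3$, $e=60$ and $s(e)=4$. By
\eqref{eq:G}, a regular design needs at least $63m+7$ factors.

Let $G=H_8\times\F_2^3$ and $C=P_8\times\{0\}$, a tile of index 64. Name the
pairs $12,34,56,78$ as $U_0,U_1,U_2,U_3$. In $\F_2^3$, let $B_0=\{0\}$,
$B_1=\langle100\rangle$, $B_2=\langle010,001\rangle$ and $B_3=\F_2^3$. For
$w\in\F_2^3$, put $J(w)=\{U_a:w\in B_a\}$. Then $J(0)=M$, and $|J(w)|$ is 1 or
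2 for $w\ne0$. With the sets of Rule~\ref{ru4}, define
\[
\mu(\cdot,0)=K_M+(t-3)T,\qquad
\mu(\cdot,w)=K_{J(w)}+(t-2)T\quad(w\ne0).
\]
Then $\mu\ge0$ and $\mu(0)=t-3$. In every case $\mu(\cdot,w)$ has total
$8t-4|J(w)|$. Hence $\tot\mu=64t-4(1+2+4+8)=2d$.

Let $\psi$ be a character of $\F_2^3$. By Rule~\ref{ru4}(a),
\[
\widehat\mu(1,\psi)=-4\sum_{a=0}^3\widehat{B_a}(\psi)\quad(\psi\ne1),\qquad
\widehat\mu(\chi_{U_a},\psi)=-8\widehat{B_a}(\psi),
\]
and $\widehat\mu(\chi,\psi)=0$ for the other 24 characters
$\chi\in\Sp(P_8)$. So $\widehat\mu\le0$ on $\Sp(C)$. Rule~\ref{ru1} gives a
design with $2d-(t-3)=63m+6$ factors and no word shorter than $d$.

For Example~\ref{ex3}, note that the support of $\mu$ generates $G$. Indeed,
it contains $(0,w)$ for all $w\ne0$, and $K_{\{78\}}$ generates $H_8$ because
no nontrivial character equals 1 on all twelve of its elements. So each
$(\chi,\psi)\in\Sp(C)$ gives one word, of length
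$d-\widehat\mu(\chi,\psi)/2$. Its aliasing index is 1 if $\chi=1$, and $1/2$
otherwise. \qed

\subsection{Proof of Theorem \ref{th4}}

Keep the notation $U_0,\dots,U_3$, and define functions on $H_8$ by
\[
\varphi_a=2T-K_{\{U_a\}}\quad(a=0,1,2,3),\qquad \varphi=3T-K_M.
\]
By Rule~\ref{ru4}(a), each $\varphi_a$ is $P_8$-positive with total 4.
Moreover $\varphi(0)=3$, and $\widehat\varphi=\sum_a\widehat{\varphi_a}$
wherever $\widehat{P_8}\ne0$. For a function $f$ on $H_8$ and $1\le l\le q$,
let $f^{(l)}$ be the function on $H_8^q$ that equals $f$ on the $l$th factor
and vanishes elsewhere. Its transform at $(\chi_1,\dots,\chi_q)$ is
$\widehat f(\chi_l)$.

Let $V=\F_2^{8q}$, $G=H_8^q\times V$ and $C=P_8^q\times\{0\}$, a tile of index
$2^{11q}$. Regard $V$ as a plane over the field with $2^{4q}$ elements. Inside
distinct lines through the origin, choose binary subspaces $B_i$ of dimension
$i$, for $0\le i<4q$. Any two of them meet only in 0. Writing $i=4(l-1)+a$
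with $0\le a\le3$, define
\[
\mu(\cdot,w)=
\begin{cases}
3T^q-\sum_{l=1}^q\varphi^{(l)}, & w=0,\\
3T^q-\varphi_a^{(l)}, & w\in B_i\setminus\{0\},\\
3T^q, & \text{otherwise.}
\end{cases}
\]
We have $\varphi_a\le2T$ and $\varphi\le3T$, and the supports of the
$\varphi^{(l)}$ meet only in 0. Hence $\mu\ge0$ away from 0, and
$\mu(0)=3-3q$. The total of $\mu$ is $3\cdot2^k-4(2^{4q}-1)=2d$. On $\Sp(C)$,
\[
\widehat\mu(\chi_1,\dots,\chi_q,\psi)
=-\sum_{l=1}^q\sum_{a=0}^3\widehat{\varphi_a}(\chi_l)\,
\widehat{B_{4(l-1)+a}}(\psi)\le0.
\]
Rule~\ref{ru1} gives the required design with $n=2d+3q-3$ factors.

Now suppose that a regular $2^{n-k'}$ design has no word shorter than $d$,
and that $2^{k-k'}<1+q/3$. Put $j=\min(k,k')$. Then $2^{k-j}<1+q/3\le2^q$, so
$j>10q\ge4q+2$. Apply \eqref{eq:G} to a subcode of dimension $j$ of the code
of words. With $j$ in place of $k$, \eqref{eq:te} gives $t=3\cdot2^{k-j}$ and
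$e=2^{4q+2}-4$, so $s(e)=4q$. Therefore
\[
3q-3=n-2d\ge4q-3\cdot2^{k-j}.
\]
This says that $2^{k-j}\ge1+q/3$, a contradiction. Finally,
$\log_2n<11q+2$, so $1+q/3>(\log_2n)/33$. \qed

\section*{References}
\begingroup
\small\parindent=0pt\parskip=3pt

Bennett, C. H., Brassard, G. and Robert, J.-M. (1988). Privacy amplification
by public discussion. \emph{SIAM J. Comput.} \textbf{17} 210--229.

Bierbrauer, J. (1995). Bounds on orthogonal arrays and resilient functions.
\emph{J. Combin. Des.} \textbf{3} 179--183.

Bierbrauer, J., Gopalakrishnan, K. and Stinson, D. R. (1996). Orthogonal
arrays, resilient functions, error-correcting codes, and linear programming
bounds. \emph{SIAM J. Discrete Math.} \textbf{9} 424--452.

Chor, B., Goldreich, O., H{\aa}stad, J., Friedman, J., Rudich, S. and
Smolensky, R. (1985). The bit extraction problem or $t$-resilient functions.
In \emph{Proc. 26th IEEE Symposium on Foundations of Computer Science}
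396--407.

Deng, L.-Y. and Tang, B. (1999). Generalized resolution and minimum
aberration criteria for Plackett--Burman and other nonregular factorial
designs. \emph{Statist. Sinica} \textbf{9} 1071--1082.

Fon-Der-Flaass, D. G. (2007). Perfect 2-colorings of a hypercube.
\emph{Sib. Math. J.} \textbf{48} 740--745.

Friedman, J. (1992). On the bit extraction problem. In \emph{Proc. 33rd IEEE
Symposium on Foundations of Computer Science} 314--319.

Griesmer, J. H. (1960). A bound for error-correcting codes. \emph{IBM J. Res.
Develop.} \textbf{4} 532--542.

Guerrini, E., Meneghetti, A. and Sala, M. (2016). On optimal nonlinear
systematic codes. \emph{IEEE Trans. Inform. Theory} \textbf{62} 3103--3112.

Hammons, A. R., Kumar, P. V., Calderbank, A. R., Sloane, N. J. A. and
Sol\'e, P. (1994). The $\Z_4$-linearity of Kerdock, Preparata, Goethals, and
related codes. \emph{IEEE Trans. Inform. Theory} \textbf{40} 301--319.

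Krotov, D. S. (2020). On the OA(1536,13,2,7) and related orthogonal arrays.
\emph{Discrete Math.} \textbf{343} 111659.

Lagarias, J. C. and Shor, P. W. (1992). Keller's cube-tiling conjecture is
false in high dimensions. \emph{Bull. Amer. Math. Soc.} \textbf{27} 279--283.

Levenshtein, V. I. (1961). The application of Hadamard matrices to a problem
in coding. \emph{Problemy Kibernetiki} \textbf{5} 123--136.

Phoa, F. K. H. (2012). A code arithmetic approach for quaternary code designs
and its application to $(1/64)$th-fractions. \emph{Ann. Statist.} \textbf{40}
3161--3175.

Phoa, F. K. H., Mukerjee, R. and Xu, H. (2012). One-eighth- and
one-sixteenth-fraction quaternary code designs with high resolution.
\emph{J. Statist. Plann. Inference} \textbf{142} 1073--1080.

Phoa, F. K. H. and Xu, H. (2009). Quarter-fraction factorial designs
constructed via quaternary codes. \emph{Ann. Statist.} \textbf{37} 2561--2581.

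Sanders, T. (2020). Bounds in Cohen's idempotent theorem. \emph{J. Fourier
Anal. Appl.} \textbf{26} Paper No. 25. arXiv:1610.07092.

Solomon, G. and Stiffler, J. J. (1965). Algebraically punctured cyclic codes.
\emph{Inform. and Control} \textbf{8} 170--179.

Stinson, D. R. and Massey, J. L. (1995). An infinite class of counterexamples
to a conjecture concerning nonlinear resilient functions. \emph{J. Cryptology}
\textbf{8} 167--173.

Tao, T. (2004). Fuglede's conjecture is false in 5 and higher dimensions.
\emph{Math. Res. Lett.} \textbf{11} 251--258.

Xu, H., Phoa, F. K. H. and Wong, W. K. (2009). Recent developments in
nonregular fractional factorial designs. \emph{Stat. Surv.} \textbf{3} 18--46.

Xu, H. and Wong, A. (2007). Two-level nonregular designs from quaternary
linear codes. \emph{Statist. Sinica} \textbf{17} 1191--1213.

Zhang, R., Phoa, F. K. H., Mukerjee, R. and Xu, H. (2011). A trigonometric
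approach to quaternary code designs with application to one-eighth and
one-sixteenth fractions. \emph{Ann. Statist.} \textbf{39} 931--955.

\endgroup
\end{document}
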